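# A short proof of the Erdős–Kac law for the number of subgroups of $(\mathbb Z/n\mathbb Z)^\times$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin and Troupe proved that the logarithm of the number of subgroups of $(\mathbb Z/n\mathbb Z)^\times$ is asymptotically normal. We give a short proof. We count subgroups by two direct arguments, with no exact formula. First and second moment bounds then show that the logarithm of the count is close to a single additive function, to which the ordinary Erdős–Kac argument applies.

## 1. Introduction

Let $G(n)$ be the number of subgroups of $(\mathbb Z/n\mathbb Z)^\times$. With sums over primes, put

$$
A_0=\frac14\sum_p\frac{p^2\log p}{(p-1)^3(p+1)},\qquad
B=\frac14\sum_p\frac{p^3(p^4-p^3-p^2-p-1)(\log p)^2}{(p-1)^6(p+1)^2(p^2+p+1)},
$$

$$
A=A_0+\frac{\log 2}{2},\qquad C=\frac{(\log 2)^2}{3}+2A_0\log 2+4A_0^2+B.
$$

**Theorem** (Martin and Troupe [MT1, Theorem 1.1]). *For every real $u$,*

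$$
\lim_{x\to\infty}\frac1x\#\Big\{n\le x:\ \log G(n)<A(\log\log n)^2+u\sqrt C\,(\log\log n)^{3/2}\Big\}
=\frac1{\sqrt{2\pi}}\int_{-\infty}^u e^{-t^2/2}\,dt.
$$

*On the constants.* The arXiv version of [MT1] prints $p^4-p^3-p^3-p-1$ in $B$. This is a misprint: the sum obtained in the proof of its Lemma 6.4 gives the $B$ above, as does our calculation. Also, the series give $C\approx1.30$, rather than the printed $3.924$. We do not use decimal values.

### Previous work

The only proof I know is the original one. It starts from the exact formula, in Gaussian binomial coefficients, for the number of subgroups of each type in an abelian $p$-group. It then approximates $\log G(n)$ by a quadratic polynomial in $\omega(\varphi(n))$ and a growing number of additive functions. Its main part [MT1, §§3–6] computes every moment of that polynomial.

Earlier, Erdős and Pomerance [EP] proved the normal law for $\omega(\varphi(n))$. The sequel [MT2] treats fixed polynomials in additive functions that are bounded on primes, which does not cover the Theorem. Other statistics of $(\mathbb Z/n\mathbb Z)^\times$ are studied in [MS] and [G].

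### What is new

The contribution is the proof, which rests on two simplifications.

1. **Direct subgroup bounds.** Lemma 1 replaces the exact formula, the estimates for Gaussian binomial coefficients and the sum over subpartitions.
2. **Reduction to one additive function.** Proposition 4 approximates $\log G(n)$, for $n\le x$, by an explicit additive function plus a constant. The typical error is $O(\log\log x\cdot\log\log\log x)$. The values of this function at primes are uniformly small compared with its standard deviation. This removes all the mixed moment calculations and their combinatorics.

Lemmas 2 and 3 are versions of known results, and we prove them in full. No result of [MT1], [MT2] or [EP] is assumed.

### Notation and standard tools

The letters $p,\ell$ denote primes, and $q,q'$ denote prime powers greater than $1$. As usual, $\Lambda$ is von Mangoldt's function and $\omega$ counts distinct prime factors. We may take $x$ to be a large integer. Write

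$$L_t=\log\log t,\qquad L=L_x .$$

The symbols $\mathbb P$ and $\mathbb E$ refer to a uniformly random $n\in\{1,\dots,x\}$, so that $1/d-1/x\le\mathbb P(d\mid n)\le1/d$. All implied constants are absolute.

We use the elementary estimates of Chebyshev and Mertens, the bound $\varphi(d)\gg d^{3/4}$, Slutsky's theorem, and the method of moments [B2, Theorem 30.2]. We also use two textbook theorems.

*The Turán–Kubilius inequality* [T, Chapter III.3]. For all real numbers $b_p$,

$$
\mathbb E\Big(\sum_{p\mid n}b_p-\sum_{p\le x}\frac{b_p}{p}\Big)^2\ll\sum_{p\le x}\frac{b_p^2}{p}.\tag{TK}
$$

*The Bombieri–Vinogradov theorem* [IK, Theorem 17.1], which is also used in [MT1]. For $t\ge2$,

$$
\sum_{d\le t^{1/3}}\Big|\pi(t;d,1)-\frac{\operatorname{li}t}{\varphi(d)}\Big|\ll\frac{t}{(\log t)^3}.\tag{BV}
$$

## 2. Counting subgroups

Let $s(H)$ denote the number of subgroups of $H$.

**Lemma 1.** *Let $H$ be a finite product of cyclic $\ell$-groups, of which $r_j$ have order at least $\ell^j$. Then*

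$$
\prod_{j\ge1}\ell^{\lfloor r_j^2/4\rfloor}\ \le\ s(H)\ \le\ \prod_{j\ge1}2^{r_j}\ell^{\lfloor r_j^2/4\rfloor}.
$$

*In particular, $\log s(H)=\sum_{j\ge1}\big(\tfrac14r_j^2+O(r_j)\big)\log\ell$.*

*Proof.* For the lower bound, list the cyclic factors by decreasing order and deal them alternately into two groups, so that $H=H_1\times H_2$. These receive $\lceil r_j/2\rceil$ and $\lfloor r_j/2\rfloor$ factors of order at least $\ell^j$. There are $\ell^{\min(a,b)}$ homomorphisms $\mathbb Z/\ell^a\to\mathbb Z/\ell^b$, and $\min(a,b)$ counts the $j\ge1$ with $j\le a$ and $j\le b$. Hence

$$
|\operatorname{Hom}(H_1,H_2)|=\prod_j\ell^{\lceil r_j/2\rceil\lfloor r_j/2\rfloor}=\prod_j\ell^{\lfloor r_j^2/4\rfloor}.
$$

The graphs of these homomorphisms are distinct subgroups of $H$.

For the upper bound, first consider $\mathbb F_\ell^r$. By row reduction, each $k$-dimensional subspace is the graph of a linear map from some $k$ coordinates to the other $r-k$. So

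$$
s(\mathbb F_\ell^r)\le\sum_k\binom rk\ell^{k(r-k)}\le2^r\ell^{\lfloor r^2/4\rfloor}.
$$

Now write $H$ additively, and sort its subgroups $K$ according to the subgroup $M=\ell K$ of $\ell H$. Given $M$, the group $K$ lies between $M$ and $M'=\{g\in H:\ell g\in M\}$. Multiplication by $\ell$ maps $M'$ onto $M$ with kernel of order $\ell^{r_1}$, so $M'/M\cong\mathbb F_\ell^{r_1}$. Therefore

$$s(H)\le s(\mathbb F_\ell^{r_1})\,s(\ell H).$$

The invariants of $\ell H$ are $r_2,r_3,\dots$, and induction finishes the proof. ∎

Finer estimates are known [MT1, Proposition 2.6], [A], but we do not need them.

## 3. Two standard lemmas

Put

$$
S(t,d)=\sum_{\substack{p\le t\\ d\mid p-1}}\frac1p,\qquad \delta(p)=\omega(p-1)-L_p .
$$

Part (a) below is a weak form of an estimate of Norton [Nr] and Pomerance [Pm]. Part (b) is Turán's variance argument for shifted primes, as in [EP].

**Lemma 2.**

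(a) *For all $t\ge2$ and $d\ge1$, we have $S(t,d)=L_t/\varphi(d)+O(d^{-2/3})$.*

(b) *We have $\sum_{p\le x}\delta(p)/p\ll L$ and $\sum_{p\le x}\delta(p)^2/p\ll L^2$.*

*Proof.* Partial summation in (BV) gives, for $2\le T\le U$,

$$
\sum_{d\le T^{1/3}}\Big|S(U,d)-S(T,d)-\frac{L_U-L_T}{\varphi(d)}\Big|\ll\frac1{(\log T)^2}.\tag{1}
$$

(a) Take $T=\exp(9d^{1/3})$, so that $d\le T^{1/3}$. If $t\le T$, then both $S(t,d)\le\sum_{m\le T}1/(md)$ and $L_t/\varphi(d)$ are $O(d^{-2/3})$. If $t>T$, combine the case $t=T$ with (1) for $U=t$.

(b) For an integer $k\ge1$, let $\sum^{(k)}$ denote a sum over the block of primes with $k<L_p\le k+1$. This block is $T<p\le T^e$, where $T=\exp(e^k)$. Let $\nu(p)$ count the primes $\ell\le T^{1/6}$ dividing $p-1$. At most $6e$ larger primes divide $p-1$, so $\delta(p)=\nu(p)-k+O(1)$.

Apply (1) with the moduli $1$, $\ell$ and $\ell\ell'$, where $\ell,\ell'\le T^{1/6}$ are distinct primes. Since $\sum_{\ell\le T^{1/6}}1/(\ell-1)=k+O(1)$, we get

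$$
\sum\nolimits^{(k)}\frac1p=1+O(e^{-2k}),\qquad
\sum\nolimits^{(k)}\frac{\nu(p)}p=k+O(1),\qquad
\sum\nolimits^{(k)}\frac{\nu(p)^2}p=k^2+O(k).
$$

It follows that $\sum^{(k)}\delta(p)/p\ll1$ and $\sum^{(k)}\delta(p)^2/p\ll k$. Now sum over $k\le L$. The primes $p\le e^e$ contribute $O(1)$. The last block may be incomplete, but it contributes $O(L)$ to either sum because $|\delta|\le1+\delta^2$. ∎

The next lemma is the Erdős–Kac theorem with weights that may depend on $x$. The proof follows Billingsley [B1].

**Lemma 3.** *Suppose that real numbers $a_p=a_p(x)$, for $p\le x$, satisfy $|a_p|\le L^{-1/3}$ and $\sum_{p\le x}a_p^2/p\to\sigma^2>0$. Then $\sum_{p\le x}a_p(1_{p\mid n}-1/p)$ converges in distribution to $N(0,\sigma^2)$.*

*Proof.* Let $y=x^{1/L}$. Then $\sum_{y<p\le x}a_p^2/p\ll L^{-2/3}\log L\to0$, so by (TK) we may discard the primes $p>y$. Put

$$
W=\sum_{p\le y}a_p\Big(1_{p\mid n}-\frac1p\Big),\qquad W_*=\sum_{p\le y}a_p\Big(\xi_p-\frac1p\Big),
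$$

where the $\xi_p$ are independent Bernoulli variables with means $1/p$. Uniformly for complex $|z|\le1$,

$$
\mathbb E e^{zW_*}=\prod_{p\le y}\bigg(1+\frac{z^2a_p^2}{2p}+O\Big(\frac{a_p^2}{p^2}+\frac{|a_p|^3}{p}\Big)\bigg)\longrightarrow e^{\sigma^2z^2/2}.
$$

By Cauchy's formula, the moments of $W_*$ tend to those of $N(0,\sigma^2)$.

For fixed $k$, expand $W^k$ as a linear combination of indicators $1_{d\mid n}$ with $d$ squarefree. The absolute values of the coefficients sum to at most $(2y)^k$. The same expansion holds for $W_*^k$, with $1_{d\mid n}$ replaced by $\prod_{p\mid d}\xi_p$, which has mean $1/d$. Hence $|\mathbb EW^k-\mathbb EW_*^k|\le(2y)^k/x\to0$, and the method of moments applies. ∎

## 4. Reduction to one additive function

Let $\mathcal Q$ be the set of all powers $\ell^j$, $j\ge1$, of primes $\ell\le L^3$. Summing geometric series and using the estimates of Chebyshev and Mertens, we have

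$$
\sum_{q\in\mathcal Q}\frac{\Lambda(q)}{\varphi(q)}\ll\log L,\qquad
\sum_{q\in\mathcal Q}\frac{\Lambda(q)}{q^{2/3}}\ll L,\qquad
\sum_{q\in\mathcal Q}\frac{\Lambda(q)}{\varphi(q)^2}=4A_0+O(L^{-3}).\tag{2}
$$

The last estimate uses $\sum_{j\ge1}\varphi(\ell^j)^{-2}=\ell^2/\big((\ell-1)^3(\ell+1)\big)$. Define

$$
h(p)=\sum_{\substack{q\in\mathcal Q\\ q\mid p-1}}\frac{\Lambda(q)}{\varphi(q)},\qquad
w(p)=(\log2)L_p+\frac L2\,h(p).
$$

**Proposition 4.** *There is a function $R=R_x(n)\ge0$ with $\mathbb ER\ll L\log L$ such that, for all but $O(x/L)$ integers $n\le x$,*

$$
\log G(n)=\sum_{p\mid n}w(p)-A_0L^2+O(R).
$$

*Proof.* Let $H_\ell$ be the Sylow $\ell$-subgroup of $(\mathbb Z/n\mathbb Z)^\times$, so that $G(n)=\prod_\ell s(H_\ell)$. Let $\omega_q$ be the number of primes $p\mid n$ with $q\mid p-1$.

*Large $\ell$.* Call $n$ *good* if $\ell^2\nmid n$, $\omega_{\ell^2}=0$ and $\omega_\ell\le1$ for every $\ell>L^3$. By Lemma 2(a),

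$$
\mathbb P(n\text{ is not good})\le\sum_{\ell>L^3}\Big(\frac1{\ell^2}+S(x,\ell^2)+S(x,\ell)^2\Big)
\ll\sum_{\ell>L^3}\Big(\frac{L^2}{\ell^2}+\frac1{\ell^{4/3}}\Big)\ll\frac1L .
$$

For good $n$ and $\ell>L^3$, the group $H_\ell$ has order $\ell^{\omega_\ell}\in\{1,\ell\}$. Thus $\log s(H_\ell)=\omega_\ell\log2$.

*Small $\ell$.* For $q=\ell^j\in\mathcal Q$, let $r(q)$ be the number of cyclic factors of $H_\ell$ of order at least $q$. The group $(\mathbb Z/n\mathbb Z)^\times$ is the product of the groups $(\mathbb Z/p^a\mathbb Z)^\times$ with $p^a\parallel n$. If $p\ne\ell$, the $\ell$-part of this factor is cyclic, and its order is the $\ell$-part of $p-1$. If $p=\ell$, the $\ell$-part has order $\ell^{a-1}$ and at most two cyclic factors. Hence

$$
\omega_q\le r(q)\le\omega_q+2\cdot1_{q\mid n},\tag{3}
$$

and in particular $r(q)^2=\omega_q^2+O(r(q))$.

Apply Lemma 1 to each $\ell\le L^3$, and note that $\sum_\ell\omega_\ell=\sum_{p\mid n}\omega(p-1)$. For good $n$ we obtain

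$$
\log G(n)=(\log2)\sum_{p\mid n}\omega(p-1)+\frac14\sum_{q\in\mathcal Q}\Lambda(q)\omega_q^2+O\Big(\sum_{q\in\mathcal Q}\Lambda(q)r(q)\Big).\tag{4}
$$

Here the error term also absorbs the added terms $\omega_\ell\log2$ with $\ell\le L^3$.

*Linearization.* Put $\Delta_q=\omega_q-L/\varphi(q)$. Then

$$
\omega_q^2=\frac{2L}{\varphi(q)}\,\omega_q-\frac{L^2}{\varphi(q)^2}+\Delta_q^2,
\qquad
\sum_{q\in\mathcal Q}\frac{\Lambda(q)}{\varphi(q)}\,\omega_q=\sum_{p\mid n}h(p).
$$

Insert these identities and $\omega(p-1)=L_p+\delta(p)$ into (4), and use (2). This gives the stated formula with

$$
R=1+\Big|\sum_{p\mid n}\delta(p)\Big|+\sum_{q\in\mathcal Q}\Lambda(q)\big(r(q)+\Delta_q^2\big).
$$

By (TK) and Lemma 2(b), the middle term has mean $O(L)$. By (3), (TK) and Lemma 2(a),

$$
\mathbb E\big(r(q)+\Delta_q^2\big)\ll S(x,q)+\frac1q+\Big(S(x,q)-\frac L{\varphi(q)}\Big)^2\ll\frac L{\varphi(q)}+\frac1{q^{2/3}} .
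$$

Now (2) gives $\mathbb ER\ll L\log L$. ∎

The quadratic expression in (4) is essentially that of [MT1, Proposition 1.2]. Replacing a function by its tangent at the mean is the "delta method" of statistics. For other uses of it with the Erdős–Kac theorem, see [Pk] and [No].

## 5. Proof of the Theorem

It remains to compute the mean and variance of the additive function.

*The mean.* By Lemma 2(a) and (2), uniformly for $2\le t\le x$,

$$
\sum_{p\le t}\frac{h(p)}p=\sum_{q\in\mathcal Q}\frac{\Lambda(q)}{\varphi(q)}S(t,q)=4A_0L_t+O(1).
$$

Partial summation from this and from $\sum_{p\le t}1/p=L_t+O(1)$ gives

$$
\sum_{p\le x}\frac{L_p}p=\frac{L^2}2+O(L),\qquad
\sum_{p\le x}\frac{L_p^2}p=\frac{L^3}3+O(L^2),\qquad
\sum_{p\le x}\frac{h(p)L_p}p=2A_0L^2+O(L).\tag{5}
$$

In particular,

$$
\sum_{p\le x}\frac{w(p)}p-A_0L^2=\Big(\frac{\log2}2+2A_0-A_0\Big)L^2+O(L)=AL^2+O(L).\tag{6}
$$

*The variance.* Write $[q,q']$ for the least common multiple. By Lemma 2(a) and (2) again,

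$$
\sum_{p\le x}\frac{h(p)^2}p=L\sum_{q,q'\in\mathcal Q}\frac{\Lambda(q)\Lambda(q')}{\varphi(q)\varphi(q')\varphi([q,q'])}+O\big((\log L)^2\big).
$$

Compare the double sum with $\big(\sum_{q\in\mathcal Q}\Lambda(q)/\varphi(q)^2\big)^2$, which tends to $16A_0^2$. The terms with $q,q'$ coprime agree. The pairs of powers of one prime $\ell$ contribute to the difference $(\log\ell)^2$ times

$$
\frac1{(\ell-1)^3}\sum_{i,j\ge0}\ell^{-i-j-\max(i,j)}-\frac{\ell^4}{(\ell-1)^6(\ell+1)^2}
=\frac{\ell^3(\ell^4-\ell^3-\ell^2-\ell-1)}{(\ell-1)^6(\ell+1)^2(\ell^2+\ell+1)}.
$$

Here the sum over $i,j$ equals $\frac{\ell^3}{\ell^3-1}\cdot\frac{\ell^2+1}{\ell^2-1}$, because $i+j+\max(i,j)=3\min(i,j)+2|i-j|$. Hence $\sum_{p\le x}h(p)^2/p\sim(16A_0^2+4B)L$. Together with (5), this gives

$$
\frac1{L^3}\sum_{p\le x}\frac{w(p)^2}p\longrightarrow\frac{(\log2)^2}3+2A_0\log2+\frac{16A_0^2+4B}4=C.\tag{7}
$$

*Conclusion.* Put $a_p=w(p)/L^{3/2}$. By (2), $a_p\ll L^{-1/2}\log L$ for $p\le x$. So by (7), Lemma 3 applies with $\sigma^2=C$. By Proposition 4 and (6), with probability $1-O(1/L)$,

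$$
\frac{\log G(n)-AL^2}{L^{3/2}}=\sum_{p\le x}a_p\Big(1_{p\mid n}-\frac1p\Big)+O\Big(\frac{R+L}{L^{3/2}}\Big).
$$

The error term tends to $0$ in probability, by Markov's inequality. Therefore the left side converges in distribution to $N(0,C)$.

Finally, $\log\log n=L+O(1)$ for $\sqrt x<n\le x$. For these $n$, replacing $L$ by $\log\log n$ changes the numerator on the left by $O(L)$ and the denominator by a factor $1+o(1)$. By Slutsky's theorem the limit law is unchanged, which proves the Theorem. ∎

## References

[A] S. Aivazidis, *Subgroup bounds for abelian $p$-groups with applications*, arXiv:2606.03320.

[B1] P. Billingsley, *On the central limit theorem for the prime divisor function*, Amer. Math. Monthly **76** (1969), 132–139.

[B2] P. Billingsley, *Probability and Measure*, 3rd ed., Wiley, 1995.

[EP] P. Erdős and C. Pomerance, *On the normal number of prime factors of $\varphi(n)$*, Rocky Mountain J. Math. **15** (1985), 343–352.

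[G] A. Guo, *Gaussian limits for non-cyclic and elementary abelian Sylow subgroups of the multiplicative group*, arXiv:2611.13753.

[IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, Amer. Math. Soc., 2004.

[MS] G. Martin and R. M. Simpson, *The universal profile of the invariant factors of $(\mathbb Z/n\mathbb Z)^\times$*, arXiv:2504.11452.

[MT1] G. Martin and L. Troupe, *The distribution of the number of subgroups of the multiplicative group*, J. Aust. Math. Soc. **108** (2020), 46–97. Numbering follows arXiv:1710.00124.

[MT2] G. Martin and L. Troupe, *The distribution of sums and products of additive functions*, arXiv:1811.04297.

[No] K. Noguchi, *Transforming the Erdős–Kac theorem*, arXiv:2506.08503.

[Nr] K. K. Norton, *On the number of restricted prime factors of an integer. I*, Illinois J. Math. **20** (1976), 681–705.

[Pk] P. Pollack, *An elemental Erdős–Kac theorem for algebraic number fields*, Proc. Amer. Math. Soc. **145** (2017), 971–987.

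[Pm] C. Pomerance, *On the distribution of amicable numbers*, J. Reine Angew. Math. **293/294** (1977), 217–222.

[T] G. Tenenbaum, *Introduction to Analytic and Probabilistic Number Theory*, 3rd ed., Amer. Math. Soc., 2015.
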